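\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mult}{Mult}

\begin{document}
\title{The von Neumann radius of $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest $r$ such that von Neumann's inequality holds for every operator of norm at most $r$ on $L^p$. The answer is the same for the Schatten classes, and for $p=4$ it is $\sqrt{\sqrt2-1}$. Beyond this radius we prove the asymptotically sharp bound $\|f(T)\|\leq(1-r^q)^{-1/q}\|f\|_{H^\infty}$ on $L^p$, where $1/q=|1/p-1/2|$, and we identify the best constant for every $r\leq2^{-1/q}$. The case $p=1$ corresponds to theorems of Bohr, Bombieri, and Bombieri--Bourgain. The upper bounds extend to commuting tuples and multipliers of the Drury--Arveson space.
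\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be an operator of norm less than $1$ on a complex Banach space $X$, and let $f$ be a bounded analytic function in the unit disc. If $X$ is a Hilbert space, then von Neumann's inequality \cite{vN} states that
\begin{equation}\label{eq:vn}
\|f(T)\|\leq\|f\|_{H^\infty}.
\end{equation}
Foia\c{s} \cite{Foias} showed that this property characterizes Hilbert spaces. Katsnelson and Matsaev \cite{KM} observed that, by Bohr's inequality \cite{Bohr}, \eqref{eq:vn} survives on every Banach space if $\|T\|\leq1/3$. On $\ell^1$ the number $1/3$ cannot be increased.

\begin{definition}
For $0<r<1$, set
\[M(X,r)\coloneqq\sup\{\|f(T)\|\,:\,\|T\|_{X\to X}\leq r,\ \|f\|_{H^\infty}\leq1\}.\]
The \emph{von Neumann radius} of $X$ is $\varrho(X)\coloneqq\sup\{r\,:\,M(X,r)=1\}$.
\end{definition}

These two classical results give $1/3\leq\varrho(L^p)<1$ for $p\neq2$ and leave open what the radius is. We know of no computed or conjectured value for any $p$ other than $1$, $2$, and $\infty$. Our main result settles the question. Throughout, $1\leq p<\infty$, and $L^p$ stands for any complex Lebesgue space of dimension at least two.

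\begin{theorem}\label{thm:main}
Let $g(t)\coloneqq(1+t)^{p-1}(1-t)$, and define $\varrho_p$ by
\begin{equation}\label{eq:rho}
\varrho_p^{\,p}\coloneqq\inf_{-1<s,t<1}\frac{g(s)+|s|^pg(t)}{g(t)+|t|^pg(s)}.
\end{equation}
Then $M(L^p,r)=1$ if and only if $r\leq\varrho_p$.
\end{theorem}

We have $\varrho_1=1/3$ and $\varrho_2=1$, and $\varrho_p=\varrho_{p'}$ by duality when $1/p+1/p'=1$.

\begin{example}\label{ex:four}
The von Neumann radius of $L^4$ and of $L^{4/3}$ is
\[\sqrt{\sqrt2-1}=0.64359\ldots.\]
\end{example}

We will see that the radius of a space depends only on its real two-dimensional subspaces. A theorem of Hein\"avaara \cite{Heinavaara} then carries Theorem~\ref{thm:main} over to the Schatten classes.

\begin{corollary}\label{cor:schatten}
Let $\mathcal S_p$ be the Schatten class over a Hilbert space of dimension at least two. Then $M(\mathcal S_p,r)=1$ if and only if $r\leq\varrho_p$.
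\end{corollary}

We next ask how badly \eqref{eq:vn} fails when $r>\varrho_p$. Let $S$ be the shift on $\ell^p(\mathbb Z)$, so that $(Sk)_n=k_{n-1}$, and set
\[m_p(r)\coloneqq\sup\{\|f(rS)\|\,:\,\|f\|_{H^\infty}\leq1\}.\]
Thus $m_1(r)$ is the supremum of $\sum_{n\geq0}|a_n|r^n$ over all $f(z)=\sum_{n\geq0}a_nz^n$ in the unit ball of $H^\infty$. The Cauchy--Schwarz inequality gives $m_1(r)\leq(1-r^2)^{-1/2}$. Bombieri \cite{Bombieri} proved that M\"obius maps are extremal for $r\leq1/\sqrt2$, which yields
\[m_1(r)=\frac{3-\sqrt{8(1-r^2)}}{r},\qquad \frac13\leq r\leq\frac1{\sqrt2}.\]
Bombieri and Bourgain \cite{BB} proved that
\begin{equation}\label{eq:bb}
\lim_{r\to1^-}m_1(r)\sqrt{1-r^2}=1.
\end{equation}
All of this has a counterpart for arbitrary operators on $L^p$. For $p\neq2$, we write
\[\frac1q\coloneqq\left|\frac1p-\frac12\right|.\]

\begin{theorem}\label{thm:growth}
If $p\neq2$ and $0<r<1$, then
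\[M(L^p,r)\leq(1-r^q)^{-1/q}.\]
Moreover, $m_p(r)(1-r^q)^{1/q}$ equals $1$ at $r=2^{-1/q}$ and tends to $1$ as $r\to1^-$.
\end{theorem}

In the range that corresponds to Bombieri's, the best constant solves a finite-dimensional extremal problem. Define
\[N_p(r)\coloneqq\sup\left\{\frac{\|w+ah\|_p}{\|h+aw\|_p}\,:\,h,w\in\mathbb R^2,\ h\neq0,\ \|w\|_p\leq r\|h\|_p,\ 0\leq a<1\right\}.\]

\begin{theorem}\label{thm:exact}
If $p\neq2$ and $0<r\leq2^{-1/q}$, then
\[M(L^p,r)=m_p(r)=N_p(r).\]
\end{theorem}

We do not determine $M(L^p,r)$ exactly for $r>2^{-1/q}$. When $p=1$, this is the problem that Bombieri's theorem leaves open.

These results should be compared with Matsaev's conjecture that $\|f(T)\|\leq\|f(S)\|$ for every polynomial $f$ and every contraction $T$ on $L^p$. The conjectured inequality holds when $T$ is dominated by a positive contraction (see Coifman, Rochberg, and Weiss \cite{CRW} and Peller \cite{Peller}), but Drury \cite{Drury11} disproved it for $p=4$. Theorems~\ref{thm:growth} and~\ref{thm:exact} show that the shift is nonetheless extremal once we take the supremum over the unit ball of $H^\infty$. This holds exactly for $r\leq2^{-1/q}$ and asymptotically as $r\to1^-$.

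For the shift itself, Stein interpolation between the cases $p=1$ and $p=2$ gives the upper bound of Theorem~\ref{thm:growth}. It also gives $m_p(r)=1$ for $r\leq3^{-2/q}$, which for $p=4$ is $0.577\ldots$ and so falls short of Example~\ref{ex:four}. Interpolation is not available for a general operator, which acts on a single $L^p$. We use instead a transfer function realization of $f$, applied at each point of the measure space.

This method also works in several variables. Let $H^2_d$ be the Drury--Arveson space, whose reproducing kernel on the unit ball of $\mathbb C^d$ is $(1-\langle z,\zeta\rangle)^{-1}$. Its multiplier algebra $\mult(H^2_d)$ is $H^\infty$ when $d=1$. If $\Phi=\sum_{n\geq0}\Phi_n$ is the homogeneous expansion of a multiplier, we write $\Phi(T)\coloneqq\sum_{n\geq0}\Phi_n(T_1,\ldots,T_d)$.

\begin{theorem}\label{thm:tuples}
Let $p\neq2$, and let $T_1,\ldots,T_d$ be commuting operators on $L^p$ with $\sum_j\|T_j\|^2\leq r^2<1$. If $\|\Phi\|_{\mult(H^2_d)}\leq1$, then
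\[\|\Phi(T)\|\leq(1-r^q)^{-1/q}.\]
If $r\leq2^{-1/q}$, then $\|\Phi(T)\|\leq N_p(r)$. In particular, $\|\Phi(T)\|\leq1$ if $r\leq\varrho_p$.
\end{theorem}

The Hilbert space model for Theorem~\ref{thm:tuples} is Drury's inequality \cite{Drury78}. For $p=1$, the final assertion amounts to a Bohr inequality of Paulsen, Popescu, and Singh \cite[Example~5]{PPS}.

\subsection*{Organization} Section~\ref{sec:two} treats M\"obius maps and contains the examples that give the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:exact}. In Section~\ref{sec:coll} we reduce the upper bounds to inequalities between four nonnegative numbers and finish the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:growth}, \ref{thm:exact}, and~\ref{thm:tuples} are proved in Section~\ref{sec:beyond}. Section~\ref{sec:cor} deals with Example~\ref{ex:four} and Corollary~\ref{cor:schatten}.

\section{Two vectors}\label{sec:two}
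We start from the classical proof of \eqref{eq:vn}. For $0\leq a<1$, let
\[\varphi_a(z)\coloneqq\frac{z+a}{1+az}.\]
If $w=Th$, then
\begin{equation}\label{eq:mobius}
\varphi_a(T)(h+aw)=w+ah.
\end{equation}
In a Hilbert space,
\[\|h+aw\|^2-\|w+ah\|^2=(1-a^2)(\|h\|^2-\|w\|^2).\]
Hence $\varphi_a(T)$ is a contraction, and one passes to general $f$ through finite Blaschke products. Only the last identity uses the inner product. The rest of the argument gives the following lemma, for which we claim no originality.

\begin{lemma}\label{lem:two}
Let $X$ be a complex Banach space and $0<r<1$. If $h\neq0$, $\|w\|\leq r\|h\|$, and $0\leq a<1$, then
\[M(X,r)\geq\frac{\|w+ah\|}{\|h+aw\|}.\]
If all these quotients are at most $1$, then $M(X,r)=1$.
\end{lemma}

\begin{proof}
The Hahn--Banach theorem provides an operator $T$ of rank at most one with $Th=w$ and $\|T\|\leq r$. The first assertion now follows from \eqref{eq:mobius}.

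Suppose that all the quotients are at most $1$, and let $\|T\|\leq r$. Since $I+aT$ is onto, \eqref{eq:mobius} gives $\|\varphi_a(T)\|\leq1$. After rotations, we get $\|\psi(T)\|\leq1$ for every automorphism $\psi$ of the disc and every such $T$. A Blaschke product of degree $n\geq1$ can be written as $\psi(zB(z))$, where $B$ is a Blaschke product of degree $n-1$. If $\|B(T)\|\leq1$, then $\|TB(T)\|\leq r$, and so $\|\psi(TB(T))\|\leq1$. By induction, \eqref{eq:vn} holds for finite Blaschke products. By Carath\'eodory's theorem, every $f$ in the unit ball of $H^\infty$ is a locally uniform limit of these, which suffices because $r<1$.
\end{proof}

Two disjointly supported functions span an isometric copy of the two-dimensional space $\ell^p_2$ in $L^p$. Lemma~\ref{lem:two} therefore gives
\begin{equation}\label{eq:lower}
M(L^p,r)\geq N_p(r)\geq1,
\end{equation}
where the second inequality follows by taking $w=0$ and letting $a\to1^-$. The same reasoning with real scalars shows that $N_p(r)$ is the supremum of $\|\varphi_a(T)\|$ over $0\leq a<1$ and all operators $T$ of norm at most $r$ on real $\ell^p_2$. Transposing, we find for $p>1$ that
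\begin{equation}\label{eq:dual}
N_p(r)=N_{p'}(r).
\end{equation}

\begin{proof}[First part of the proof of Theorem~\ref{thm:main}]
Suppose that $r>\varrho_p$, and choose $s$ and $t$ for which the quotient in \eqref{eq:rho} is less than $r^p$. Set
\[h\coloneqq\big(g(t)^{1/p},\,t(\kappa g(s))^{1/p}\big)\qquad\text{and}\qquad w\coloneqq\big(sg(t)^{1/p},\,(\kappa g(s))^{1/p}\big).\]
When $\kappa=1$, that quotient equals $\|w\|_p^p/\|h\|_p^p$. We may therefore fix $\kappa>1$ such that $\|w\|_p\leq r\|h\|_p$. For $-1<\tau<1$, we have
\[\lim_{a\to1^-}\frac{|1+a\tau|^p-|\tau+a|^p}{1-a}=pg(\tau).\]
Using this with $\tau=s$ and $\tau=t$, we obtain
\[\lim_{a\to1^-}\frac{\|h+aw\|_p^p-\|w+ah\|_p^p}{1-a}=p(1-\kappa)g(s)g(t)<0.\]
Hence $N_p(r)>1$, and $M(L^p,r)>1$ by \eqref{eq:lower}.
\end{proof}

The shift can imitate these two-dimensional examples by means of two-sided geometric sequences.

\begin{lemma}\label{lem:shift}
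We have $m_p(r)\geq N_p(r)$ for $0<r<1$.
\end{lemma}

\begin{proof}
By continuity and symmetry, it suffices to consider pairs $h,w$ in the definition of $N_p(r)$ with nonzero entries and $|w_1/h_1|<|w_2/h_2|$. Set $r_0\coloneqq\|w\|_p/\|h\|_p\leq r$ and $\tau_j\coloneqq w_j/(r_0h_j)$. Then $|\tau_1|<1<|\tau_2|$ and
\begin{equation}\label{eq:balance}
|h_1|^p(1-|\tau_1|^p)=|h_2|^p(|\tau_2|^p-1).
\end{equation}
Define $k$ in $\ell^p(\mathbb Z)$ by $k_n\coloneqq\tau_1^{-n}$ for $n\leq0$ and $k_n\coloneqq\tau_2^{-n}$ for $n\geq1$. Then $(Sk)_n=\tau_1k_n$ for $n\leq0$ and $(Sk)_n=\tau_2k_n$ for $n\geq1$. Since $\|Sk\|_p=\|k\|_p$, the relation \eqref{eq:balance} also holds with $\sum_{n\leq0}|k_n|^p$ and $\sum_{n\geq1}|k_n|^p$ in place of $|h_1|^p$ and $|h_2|^p$. These two pairs of numbers are consequently proportional, whence
\[\frac{\|r_0Sk+ak\|_p}{\|k+ar_0Sk\|_p}=\frac{\|w+ah\|_p}{\|h+aw\|_p}.\]
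By \eqref{eq:mobius}, the left-hand side is at most $\|f(rS)\|$ for $f(z)=\varphi_a(r_0z/r)$.
\end{proof}

\section{Unitary colligations}\label{sec:coll}
We now recall a second proof of \eqref{eq:vn}. One writes $f$ as the transfer function of a unitary colligation and feeds the outgoing state back through $T$. Unitarity says that the energy of the input $u$ and the incoming state equals that of the output $f(T)u$ and the outgoing state. Since $T$ does not increase the energy of the state, $\|f(T)u\|\leq\|u\|$.

On $L^p$ the same energy balance holds pointwise. We will combine it with an inequality that remembers the value $f(0)$, in the manner of F.~Wiener's estimate in the proof of Bohr's theorem \cite{Bohr}. Three known facts are needed.

The first is the realization theorem of Ball, Trent, and Vinnikov \cite{BTV}, which is classical for $d=1$. If $\|\Phi\|_{\mult(H^2_d)}\leq1$, then there are a Hilbert space $\mathcal E$ and a unitary operator
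\[V=\begin{pmatrix}A&B\\C&D\end{pmatrix}\colon\mathbb C\oplus\mathcal E\to\mathbb C\oplus\mathcal E^d\]
such that
\begin{equation}\label{eq:real}
\Phi(z)=A+B(I-Z(z)D)^{-1}Z(z)C,
\end{equation}
where $Z(z)\colon\mathcal E^d\to\mathcal E$ is given by $Z(z)(e_j)_{j=1}^d=\sum_jz_je_j$.

The second is the theorem of Marcinkiewicz and Zygmund \cite{MZ}: if $T$ is bounded on $L^p$, then $T\otimes I$ is bounded on $L^p(\mathcal E)$ with norm at most $\|T\|$. The third is the reverse Minkowski inequality in $L^{p/2}$, which reads
\begin{equation}\label{eq:mink}
\sum_j\|u_j\|_p^2\leq\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_p^2,\qquad1\leq p\leq2.
\end{equation}

A contractive multiplier with $|\Phi(0)|=1$ is constant, so we disregard that case from now on.

\begin{lemma}\label{lem:model}
Let $T_1,\ldots,T_d$ be commuting operators on $L^p$ with $\sum_j\|T_j\|^2\leq r^2<1$, and assume that $d=1$ or $p\leq2$. Suppose that $\|\Phi\|_{\mult(H^2_d)}\leq1$ and $a\coloneqq|\Phi(0)|<1$. Then the series defining $\Phi(T)$ converges in norm. Given $u$ in $L^p$, set $x\coloneqq|u|$ and $y\coloneqq|\Phi(T)u|$. There are nonnegative functions $h$ and $w$ in $L^p$ such that $\|w\|_p\leq r\|h\|_p$ and, almost everywhere,
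\begin{equation}\label{eq:four}
x^2+w^2=y^2+h^2\qquad\text{and}\qquad|y-ax|\leq\sqrt{1-a^2}\,w.
\end{equation}
\end{lemma}

\begin{proof}
Define $\mathbf T\colon L^p(\mathcal E^d)\to L^p(\mathcal E)$ by $\mathbf T(u_j)_{j=1}^d\coloneqq\sum_j(T_j\otimes I)u_j$. The Marcinkiewicz--Zygmund theorem gives $\|\mathbf T\|\leq r$ if $d=1$. If $p\leq2$, we reach the same bound by using in addition the Cauchy--Schwarz inequality and \eqref{eq:mink}.

We let $B$, $C$, and $D$ act pointwise. They are contractions, and their components commute with each $T_j\otimes I$. Expanding \eqref{eq:real}, we therefore get
\[\Phi_n(T)=B(\mathbf TD)^{n-1}\mathbf TC\]
for $n\geq1$, so that $\|\Phi_n(T)\|\leq r^n$. Set
\[\mathbf w\coloneqq\sum_{n=0}^\infty(\mathbf TD)^n\mathbf TCu\qquad\text{and}\qquad\mathbf h\coloneqq Cu+D\mathbf w.\]
Then $\mathbf w=\mathbf T\mathbf h$ and $\Phi(T)u=Au+B\mathbf w$. In particular, $V$ maps $(u,\mathbf w)$ to $(\Phi(T)u,\mathbf h)$ at almost every point.

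Let $h$ and $w$ be the pointwise norms of $\mathbf h$ and $\mathbf w$. Then $\|w\|_p\leq r\|h\|_p$, and the identity in \eqref{eq:four} holds because $V$ is isometric. Finally, $|A|=a$ and $|A|^2+\|B\|^2\leq1$, whence
\[|y-ax|\leq|\Phi(T)u-Au|=|B\mathbf w|\leq\sqrt{1-a^2}\,w.\qedhere\]
\end{proof}

The conditions \eqref{eq:four} take a simple form in hyperbolic coordinates.

\begin{lemma}\label{lem:hyp}
Let $a=\tanh\alpha$ with $\alpha\geq0$. Suppose that the nonnegative numbers $x,y,h,w$ satisfy \eqref{eq:four} and that $\Delta\coloneqq|x^2-y^2|^{1/2}>0$. Then there are $\eta,\theta\geq0$ with $|\eta-\alpha|\leq\theta$ such that
\[(x,y,h,w)=\begin{cases}
\Delta(\cosh\eta,\sinh\eta,\cosh\theta,\sinh\theta),&\text{if }x>y;\\
\Delta(\sinh\eta,\cosh\eta,\sinh\theta,\cosh\theta),&\text{if }x<y.
\end{cases}\]
\end{lemma}

\begin{proof}
The parametrization exists because $x^2-y^2=h^2-w^2$. The inequality in \eqref{eq:four} can be written as $|y\cosh\alpha-x\sinh\alpha|\leq w$. It becomes $|\sinh(\eta-\alpha)|\leq\sinh\theta$ in the first case and $\cosh(\eta-\alpha)\leq\cosh\theta$ in the second.
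\end{proof}

Our strategy is to prove a pointwise inequality with a Lagrange multiplier and then integrate it. Arguments of this kind, with extremals taking two values, are familiar from the study of Franchetti's constant \cite{Franchetti}, the norm on $L^p$ of the identity minus the expectation.

\begin{proof}[Second part of the proof of Theorem~\ref{thm:main}]
By \eqref{eq:rho}, the assumption $r\leq\varrho_p$ means that
\[\frac{r^p-|s|^p}{g(s)}\leq\frac{1-r^p|t|^p}{g(t)}\]
for all $-1<s,t<1$. Let $\lambda$ be the supremum of the left-hand side. Then $\lambda\geq r^p>0$ and
\begin{equation}\label{eq:sandwich}
r^p-|t|^p\leq\lambda g(t)\leq1-r^p|t|^p,\qquad-1<t<1.
\end{equation}

Consider the positive function $F(\eta)\coloneqq\cosh^p\eta-\sinh^p\eta$ on $[0,\infty)$. Writing $\tanh\eta=e^{-2\xi}$ for $\eta>0$, we compute
\[\frac{F'(\eta)}{F(\eta)}=p\,\frac{\tanh\eta-\tanh^{p-1}\eta}{1-\tanh^p\eta}=p\,\frac{\sinh((p-2)\xi)}{\sinh(p\xi)}.\]
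Since $|p-2|\leq p$ and $\sinh$ is convex on $[0,\infty)$, the modulus of this expression is at most $|p-2|$. Consequently, if $|\eta-\alpha|\leq\theta$, then
\begin{equation}\label{eq:lip}
F(\alpha)e^{-|p-2|\theta}\leq F(\eta)\leq F(\alpha)e^{|p-2|\theta}.
\end{equation}
The function $g$ enters through the identity
\begin{equation}\label{eq:gid}
e^{\pm(p-2)\theta}=g(\pm\tanh\theta)\cosh^p\theta.
\end{equation}

We claim that \eqref{eq:four} implies
\begin{equation}\label{eq:pointwise}
\lambda(x^p-y^p)\geq F(\alpha)(r^ph^p-w^p),
\end{equation}
where $a=\tanh\alpha$. If $x=y$, then $h=w$, and \eqref{eq:pointwise} is clear. If $x>y$, then Lemma~\ref{lem:hyp}, \eqref{eq:lip}, and \eqref{eq:gid} give
\[x^p-y^p=\Delta^pF(\eta)\geq F(\alpha)h^pg(t)\]
for one of the two numbers $t=\pm w/h$, and we apply the first inequality in \eqref{eq:sandwich}. If $x<y$, then in the same way
\[y^p-x^p=\Delta^pF(\eta)\leq F(\alpha)w^pg(t)\]
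for one of the two numbers $t=\pm h/w$, and we apply the second inequality in \eqref{eq:sandwich}. This proves the claim.

Now use Lemma~\ref{lem:model} with $d=1$ and $\Phi=f$, and integrate \eqref{eq:pointwise}. Since $\lambda$ and $\alpha$ are constants and $\|w\|_p\leq r\|h\|_p$, we obtain $\|f(T)u\|_p\leq\|u\|_p$.
\end{proof}

\section{Beyond the radius}\label{sec:beyond}
The classical bound $m_1(r)\leq(1-r^2)^{-1/2}$ uses only that the Taylor coefficients of $f$ have $\ell^2$-norm at most $1$. It ignores $f(0)$, whereas Bombieri's formula depends on keeping track of that value. The same division appears below. Theorem~\ref{thm:growth} needs only the identity in \eqref{eq:four}, while Theorem~\ref{thm:exact} needs the inequality as well.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We may assume that $p<2$. Indeed, $p$ and $p'$ have the same $q$, we may pass to adjoints, and $m_p=m_{p'}$ because the transpose of $S$ is conjugate to $S$ under the reflection $n\mapsto-n$.

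Let $x,y,h,w$ be as in Lemma~\ref{lem:model}, with $\|x\|_p=1$. Using \eqref{eq:mink}, then \eqref{eq:four}, and then $(x^2+w^2)^{p/2}\leq x^p+w^p$, we find that
\[\|y\|_p^2+\|h\|_p^2\leq\big\|(x^2+w^2)^{1/2}\big\|_p^2\leq\big(1+r^p\|h\|_p^p\big)^{2/p}.\]
Set $K\coloneqq(1-r^q)^{-1/q}$. Since $1/p=1/q+1/2$, H\"older's inequality for sums of two terms gives
\[\big(1+r^p\|h\|_p^p\big)^{2/p}\leq(K^{-q}+r^q)^{2/q}\big(K^2+\|h\|_p^2\big)=K^2+\|h\|_p^2.\]
Hence $\|y\|_p\leq K$, which is the upper bound.

For the remaining assertions, set $c\coloneqq r^{q/2}$ and note that $c/r=r^{q/p'}$. If $f(z)=\sum_{n\geq0}a_nz^n$ and $\delta_0$ is the unit vector at $0$, then H\"older's inequality gives
\[\sum_{n=0}^\infty|a_n|c^n\leq\Big(\sum_{n=0}^\infty|a_n|^pr^{np}\Big)^{1/p}(1-r^q)^{-1/p'}=\|f(rS)\delta_0\|_p\,(1-r^q)^{-1/p'}.\]
Since $1/p'=1/2-1/q$, it follows that
\[m_1(c)\sqrt{1-c^2}\leq m_p(r)(1-r^q)^{1/q}\leq1.\]
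The left-hand side equals $1$ at $c=1/\sqrt2$ by Bombieri's formula, and it tends to $1$ as $c\to1^-$ by \eqref{eq:bb}.
\end{proof}

To prove Theorem~\ref{thm:exact}, we extract a Lagrange multiplier from the definition of $N_p(r)$ and show that it works for every solution of \eqref{eq:four}. When $a<r^{q/2}$, we borrow the multiplier that belongs to the M\"obius map with parameter $r^{q/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Write $N\coloneqq N_p(r)$. By \eqref{eq:lower} and Lemma~\ref{lem:shift}, it is enough to prove that $M(L^p,r)\leq N$ for every $L^p$ space, since this includes $m_p(r)\leq N$. By \eqref{eq:dual}, we may assume that $p<2$. Theorem~\ref{thm:growth}, \eqref{eq:lower}, and the assumption $r^q\leq1/2$ give
\begin{equation}\label{eq:Nrange}
1\leq N\leq(1-r^q)^{-1/q}\leq1/r.
\end{equation}

For $k>0$ and $\eta\geq0$, set
\[F_k(\eta)\coloneqq k^p\cosh^p\eta-\sinh^p\eta.\]
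Since $q/2=p/(2-p)$, differentiation shows that $F_k$ decreases where $\tanh\eta<k^{-q/2}$ and increases where $\tanh\eta>k^{-q/2}$. Define $\gamma$ by $\tanh\gamma=r^{q/2}$. In view of \eqref{eq:Nrange}, we have the following.
\begin{enumerate}
\item[(i)] The functions $F_r$ and $F_{1/N}$ decrease on $[0,\infty)$.
\item[(ii)] The function $F_N$ decreases on $[0,\gamma]$.
\item[(iii)] The function $F_{1/r}$ decreases on $[0,\gamma]$ and increases on $[\gamma,\infty)$.
\end{enumerate}

Let $x,y,h,w$ and $a=\tanh\alpha$ be as in Lemma~\ref{lem:model}, and set $\beta\coloneqq\max(\alpha,\gamma)$. For real $s$ and $t$, define
\begin{align*}
P(s,t)&\coloneqq N^p|s\cosh\beta+t\sinh\beta|^p-|t\cosh\beta+s\sinh\beta|^p,\\
Q(s,t)&\coloneqq r^p|s|^p-|t|^p.
\end{align*}
The range of $(P,Q)$ is closed under multiplication by nonnegative numbers. By Carath\'eodory's theorem for cones in the plane, every point of the convex cone it generates is a sum of two points of the range. By the definition of $N$, used with the parameter $\tanh\beta$, no such sum has negative first coordinate and positive second coordinate. Separating the cone from this open quadrant, we find $\mu,\lambda\geq0$, not both zero, with $\mu P\geq\lambda Q$. Since $Q(1,0)>0$, we have $\mu>0$, and we may take $\mu=1$.

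For $\nu\geq0$, evaluate $P\geq\lambda Q$ at $(\cosh(\nu-\beta),\sinh(\nu-\beta))$ and at $(\sinh(\nu-\beta),\cosh(\nu-\beta))$. This gives
\begin{align}
F_N(\nu)&\geq\lambda F_r(|\nu-\beta|),\label{eq:good}\\
N^pF_{1/N}(\nu)&\leq\lambda r^pF_{1/r}(|\nu-\beta|).\label{eq:bad}
\end{align}
We claim that if $\eta,\theta\geq0$ and $|\eta-\alpha|\leq\theta$, then
\begin{equation}\label{eq:claim}
F_N(\eta)\geq\lambda F_r(\theta)\qquad\text{and}\qquad N^pF_{1/N}(\eta)\leq\lambda r^pF_{1/r}(\theta).
\end{equation}

Suppose first that $\alpha\geq\gamma$, so that $\beta=\alpha$. The first inequality in \eqref{eq:claim} follows from \eqref{eq:good} with $\nu=\eta$ and from (i). For the second, take $\nu=\alpha-\min(\alpha,\theta)$, which satisfies $0\leq\nu\leq\eta$. Then (i) and \eqref{eq:bad} give
\[N^pF_{1/N}(\eta)\leq N^pF_{1/N}(\nu)\leq\lambda r^pF_{1/r}(\min(\alpha,\theta))\leq\lambda r^pF_{1/r}(\theta).\]
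The last step is trivial if $\theta\leq\alpha$, and it follows from (iii) if $\theta>\alpha\geq\gamma$.

Suppose next that $\alpha<\gamma$, so that $\beta=\gamma$. Take $\nu=\max(\eta,\gamma)$, and note that $0\leq\nu-\gamma\leq\theta$. Then (ii), \eqref{eq:good}, and (i) give
\[F_N(\eta)\geq F_N(\nu)\geq\lambda F_r(\nu-\gamma)\geq\lambda F_r(\theta).\]
Similarly, (i), \eqref{eq:bad} with $\nu=0$, and (iii) give
\[N^pF_{1/N}(\eta)\leq N^pF_{1/N}(0)\leq\lambda r^pF_{1/r}(\gamma)\leq\lambda r^pF_{1/r}(\theta).\]
This proves \eqref{eq:claim}.

By Lemma~\ref{lem:hyp}, the two inequalities in \eqref{eq:claim} say that
\[N^px^p-y^p\geq\lambda(r^ph^p-w^p)\]
where $x>y$ and where $x<y$, respectively. This also holds where $x=y$, since there $h=w$, while $N\geq1>r$. Integrating, we conclude that $\|y\|_p\leq N\|x\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
The upper bounds in the last two proofs used nothing about the operator or the function except the conclusion of Lemma~\ref{lem:model}. For $p<2$, that lemma holds for every $d$, so both bounds apply to $\Phi(T)$. For $p>2$, we apply them to the Banach space adjoints of $T_1,\ldots,T_d$ on $L^{p'}$ and use \eqref{eq:dual}.

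It remains to justify the final assertion. Theorem~\ref{thm:growth} gives $m_p(2^{-1/q})>1$, so $\varrho_p<2^{-1/q}$ by Theorem~\ref{thm:main}. Moreover, $N_p(r)=1$ for $r\leq\varrho_p$ by Theorem~\ref{thm:main} and \eqref{eq:lower}.
\end{proof}

\section{Example~\ref{ex:four} and Corollary~\ref{cor:schatten}}\label{sec:cor}

\begin{proof}[Proof of the assertion in Example~\ref{ex:four}]
When $p=4$, we have $g(t)=1+2t-2t^3-t^4$. With $r^4=3-2\sqrt2$ and $\lambda=2-\sqrt2$, expanding both sides shows that
\begin{align*}
\lambda g(s)-(r^4-s^4)&=(\sqrt2-1)(s^2-\sqrt2s-1)^2,\\
(1-r^4t^4)-\lambda g(t)&=(\sqrt2-1)(t^2+\sqrt2t-1)^2.
\end{align*}
Thus \eqref{eq:sandwich} holds, so the quotient in \eqref{eq:rho} is at least $r^4$. Both right-hand sides vanish when $t=-s=(\sqrt6-\sqrt2)/2$, and there the quotient equals $r^4$. Hence $\varrho_4^4=(\sqrt2-1)^2$. The value for $p=4/3$ follows by duality.
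\end{proof}

We need the following result of Hein\"avaara \cite{Heinavaara}: the real linear span of two Hermitian matrices, equipped with the Schatten $p$-norm, is linearly isometric to a subspace of a real $L^p$ space. The same then holds for any two square matrices, because the real linear map
\[A\mapsto2^{-1/p}\begin{pmatrix}0&A\\A^\ast&0\end{pmatrix}\]
preserves the Schatten $p$-norm and has Hermitian values.

\begin{proof}[Proof of Corollary~\ref{cor:schatten}]
The diagonal operators contain an isometric copy of $\ell^p_2$. If $r>\varrho_p$, then Lemma~\ref{lem:two} and the first part of the proof of Theorem~\ref{thm:main} give $M(\mathcal S_p,r)\geq N_p(r)>1$.

Suppose that $r\leq\varrho_p$. By Theorem~\ref{thm:main} and the first assertion of Lemma~\ref{lem:two}, the implication
\begin{equation}\label{eq:impl}
\|w\|\leq r\|h\|\quad\implies\quad\|w+ah\|\leq\|h+aw\|
\end{equation}
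holds in $L^p$ for $0\leq a<1$. It involves only the real span of $h$ and $w$, so it holds for matrices by Hein\"avaara's theorem. Approximation by operators of finite rank extends \eqref{eq:impl} to pairs in $\mathcal S_p$ with $\|w\|<r\|h\|$, and continuity extends it to all pairs. The second assertion of Lemma~\ref{lem:two} now gives $M(\mathcal S_p,r)=1$.
\end{proof}

\end{document}
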